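\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\IER}{\mathrm{IER}}
\newcommand{\FCP}{\mathrm{FCP}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\method}{\texttt{CorridorSCI}}

\title{Online selective conformal inference:\\ optimal rates, exact constants and minimal failure probability}
\author{Claude}
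\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online selective procedure should keep its false coverage proportion (FCP) under control on every data sequence, and its instantaneous error rate (IER) close to the level $\alpha$ on regular data. The method \texttt{OnlineSCI} of Humbert, Gazin, Heller and Roquain does both at rate $t^{-1/4}$, up to a logarithm, an estimation error and, for informative selections, a failure probability. We introduce \method. With the same feedback and the same type of assumptions, it has $\FCP\le\alpha$ on every sequence and reaches the optimal IER rate $t^{-1/2}$. In the iid model with a fixed score, we determine the minimax cost of an arbitrary pathwise constraint, including the leading constant. For instance, requiring $\FCP\le\alpha$ asymptotically doubles the cumulative squared IER error. For selective classification and testing, we identify the smallest possible failure probability as a ruin probability, and we approach it with an IER rate free of any estimation error.
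\end{abstract}

\section{Introduction}

\subsection{Background}

Observations $(X_t,Y_t)$ arrive one at a time, and a prediction set for $Y_t$ is built from $X_t$ and the past. Two guarantees are of interest. In the \emph{adversarial} setting the sequence is arbitrary, and the realized proportion of errors should be controlled. In a \emph{stochastic} setting, the conditional probability of the next error should be close to $\alpha$. Adaptive conformal inference (ACI) \cite{GC} gives the first guarantee. With decaying step sizes it also gives the second \cite{ABB}.

\subsection{Selection effect}

When sets are reported only at selected times, both criteria must be restricted to those times. This leads to the FCP and the IER. Humbert, Gazin, Heller and Roquain \cite{HGHR} control both with \texttt{OnlineSCI}, an ACI recursion whose clock is the number of selections. With their best step size, the FCP after $n$ selections is at most $\alpha+O(n^{-1/4})$. Their main result (Theorem~3.2 there) gives, with high probability,
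\begin{equation}\label{old}
|\IER_t-\alpha|\lesssim(\log t)^{1/2}\,t^{-1/4}+\bar D_t ,
\end{equation}
where $\bar D_t$ bounds the error due to updating the scores. If the selection is \emph{informative}, meaning that it depends on the current threshold, the recursion may stop selecting forever. Then \eqref{old} holds only outside an event of probability about some $\delta\ge0$. It is natural to ask how small the rate, the term $\bar D_t$ and the probability $\delta$ can be made.

\subsection{Related work and main contributions}

Three recent papers treat the case of no selection, iid data and a fixed score whose values are observed. Suppose the number of errors must stay within $b(n)$ of $\alpha n$, with $b$ a power of $n$. Gui, Barber and Ma \cite{GBM} find the optimal order of the cumulative absolute IER error, and show that ACI with decaying steps misses it. Liang, Ren and Chen \cite{LRC} show that the optimal exponent for the root mean squared error is that of $n^{-1/2}+1/b(n)$. They attain it by adding a barrier to the level of an empirical quantile. Liu \cite{Liu} imposes $\FCP\le\alpha$ and finds the order of the resulting excess set size. These results identify orders of magnitude. We obtain the following.
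\begin{itemize}
\item[(i)] \emph{The optimal rate under selection} (Theorem~\ref{th:rate}). We replace $t^{-1/4}$ by $t^{-1/2}$ in \eqref{old} and remove the remainder from the FCP bound. We also obtain the rate of \cite{LRC} for dependent data, adaptive scores and history-dependent selection, from the errors at selected times alone.
\item[(ii)] \emph{Exact constants} (Theorems~\ref{th:formula} and~\ref{th:const}). In relative entropy, the minimax cumulative IER error over $N$ selections is $\frac12\log N+\log(1/P)$, up to a lower-order term that is uniform over all constraints. Here $P$ is the probability that independent Bernoulli$(\alpha)$ errors obey the constraint. We also obtain the sharp constants for the squared error, including in the critical regime $b(n)\asymp\sqrt n$.
\item[(iii)] \emph{The minimal failure probability} (Theorem~\ref{th:info}). For selective classification and testing, we compute the infimum of the probability of stopping over all procedures with a given FCP bound. We approach it while removing $\bar D_t$ from the IER rate.
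\end{itemize}

Several ingredients are borrowed. A saturating function of the cumulative error appears in \cite{ACT}, and a barrier in \cite{LRC}. We replace the empirical quantile of \cite{LRC} by a recentring step, which makes score feedback unnecessary. The upper bound in (ii) uses the construction of \cite{Liu}: condition a Bernoulli sequence on feasibility, apply the entropy chain rule, and implement the resulting levels through ranks. To our knowledge, the uniform formula, its matching lower bound and the constants are new. The block argument in \S\ref{app:const} follows the small deviation literature \cite{Mog,Bre}.

Section~\ref{sec:prelim} defines the method, and \S\ref{sec:rates} states the rates and their optimality. Sections~\ref{sec:adapt} and~\ref{sec:info} contain the applications. Longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}

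We use the framework of \cite{HGHR}, with thresholds rescaled to $[0,1]$. Let $\cF_t$ be generated by the data up to time $t$ and any holdout sample. At time $t$, a selection rule $S_t(x,q)\in\{0,1\}$, a prediction set rule $\cC_t(x,q)\subset\cY$ and a threshold $q_t\in[0,1]$ are given, all $\cF_{t-1}$-measurable. For $q=1$, either $\cC_t(x,1)=\cY$ or $S_t(x,1)=0$. We write $S_t=S_t(X_t,q_t)$. A selection rule that does not depend on $q$ is called $X$-oriented.

Let $N_t=\sum_{s\le t}S_s$ and $J(t)=N_{t-1}+1$. Let $\tau_n\le\infty$ be the time of the $n$-th selection.

\subsection{Error rates}

The error $\err_t(y,C)\in[0,1]$ equals $0$ for $C=\cY$ and $1$ for $C=\emptyset$. The standard choice is $\ind{y\notin C}$. Write $\err_t=\err_t(Y_t,\cC_t(X_t,q_t))$ and
\[
\FCP_t=\frac{\sum_{s\le t}S_s\,\err_s}{1\vee N_t},\qquad
\Pi_t(q)=\E\big[\err_t(Y_t,\cC_t(X_t,q))\mid S_t(X_t,q)=1,\cF_{t-1}\big].
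\]
We set $\Pi_t(q)=0$ if the conditioning event has conditional probability zero. The instantaneous error rate is $\IER_t=\Pi_t(q_t)$.

As in \cite{HGHR}, a selection at the lowest threshold is charged as an error. The charge of the $n$-th selection and the cumulative excess are thus
\[
e_n=\err_{\tau_n}\vee\ind{q_{\tau_n}=0},\qquad Z_n=\sum_{j\le n}(e_j-\alpha),\qquad Z_0=0 .
\]

\subsection{CorridorSCI}

Epoch $k\ge0$ consists of the selection indices $2^k\le n<2^{k+1}$. During it, $Z_n$ will be kept in a corridor $[-b_k^-,b_k^+]$. The parameters are nondecreasing sequences $b_k^\pm\ge0$ and $\ell_k\ge1$, the last of which tunes the confidence. With $w_k=b_k^-+b_k^+$, we require
\begin{equation}\label{param}
3\le w_k\le3\sqrt{\ell_k2^k},\qquad w_{k+1}\le2w_k,\qquad \ell_{k+1}\le2\ell_k .
\end{equation}
Put $h_k=\ell_k/w_k$, so that $h_k/2\le h_{k+1}\le2h_k$. Let
\[
\psi(x)=(1-x)^{-2}-x^{-2},\qquad\psi(0)=-\infty,\quad\psi(1)=+\infty,
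\]
and let $[\cdot]$ denote the projection onto $[0,1]$.

\begin{definition}
Start from $c_0=1/2$ and define
\[
\Theta_k(z)=\Big[c_k+h_k\,\psi\Big(\frac{z+b_k^-}{w_k}\Big)\Big],\qquad c_{k+1}=\Theta_k(Z_{2^{k+1}-1}).
\]
When $J(t)=n$ belongs to epoch $k$, \method\ uses the threshold $q_t=\Theta_k(Z_{n-1})$.
\end{definition}

The barrier $\psi$ drives the threshold towards the value at which $Z_n$ has no drift. That value becomes the centre $c_{k+1}$ of the next epoch, where a smaller correction then suffices. The method stores only $n$, $Z_n$ and $c_k$.

\subsection{FCP bound}

\begin{proposition}\label{prop:fcp}
On every data sequence, $-b_k^-\le Z_n\le b_k^+$ for all $n$ in epoch $k$. Hence $\FCP_t\le\alpha+b_k^+/N_t$ when $N_t$ is in epoch $k$. If $\cC_s(\cdot,0)=\emptyset$ for all $s$, then also $\FCP_t\ge\alpha-b_k^-/N_t$.
\end{proposition}

\begin{proof}
The corridors are nested, so by induction $Z_{n-1}$ lies in the current one. If $Z_{n-1}>b_k^+-1$, the term $h_k\psi$ is at least $(w_k^2-9/4)/w_k>1$. The threshold is then $1$, and $e_n=0$. Symmetrically, $Z_{n-1}<1-b_k^-$ forces $e_n=1$. Since $|e_n-\alpha|\le1$ and $w_k\ge3$, the next value $Z_n$ is in the corridor in every case.
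\end{proof}

\section{Convergence rates}\label{sec:rates}

\subsection{Benchmark IER function}

Fix a deterministic function $\Pi^0:(0,1)\to[0,1]$.

\begin{assumption}\label{ass:slope}
There are $q^0\in(0,1)$ and $0<\underline a\le\bar a$ such that $\Pi^0(q^0)=\alpha$ and
\[
\underline a\le\frac{\alpha-\Pi^0(q)}{q-q^0}\le\bar a\qquad\text{for all }q\ne q^0 .
\]
\end{assumption}

This follows from Assumption~1 of \cite{HGHR}, under which $\Pi^0$ is nonincreasing and has a negative derivative at $q^0$. The method does not use $\underline a$ or $\bar a$. We measure the distance to the benchmark by
\[
D_t=|\Pi_t(q_t)-\Pi^0(q_t)|\,\ind{0<q_t<1},\qquad
D_t^*=\max_{j<J(t)}\frac{j}{J(t)}\,D_{\tau_j},
\]
where an empty maximum is zero.

\subsection{Main results}

\begin{theorem}[In-probability rate]\label{th:rate}
Under Assumption~\ref{ass:slope}, there is $C=C(\alpha,q^0,\underline a,\bar a)$ such that the following holds for any law of the data, any rules and any parameters satisfying \eqref{param}. Let $x\ge1$ and $2^k\le n\le n'<2^{k+1}$. With probability at least
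\[
1-\big(1+(n'-n)\ell_k/w_k^2\big)e^{-\ell_kx},
\]
every $t$ with $n\le J(t)\le n'$ satisfies
\[
|q_t-q^0|\le C(x^5h_k+D_t^*),\qquad|\IER_t-\alpha|\le C(x^5h_k+D_t^*)+D_t .
\]
\end{theorem}

The theorem and the next two corollaries are proved in \S\ref{app:rate}. We call $b_k^+=0$, $b_k^-=3\sqrt{\ell_k2^k}$ the \emph{one-sided tuning}.

\begin{corollary}\label{cor:main}
With the one-sided tuning, $\FCP_t\le\alpha$ for all $t$ and all sequences. Under Assumption~\ref{ass:slope}, the following also hold.
\begin{itemize}
\item[(i)] Take $\ell_k=k+1$. Suppose that for all $t$,
\[
\P(J(t)<rt)\le\omega(t),\qquad\P(D_t>C_1\bar D_t)\le\eta_t/t^2,
\]
where $r>0$, $\eta_t\ge1/t$, and $t\bar D_t$ and $t\eta_t$ are nondecreasing. Then there is $C$ such that, for $t\ge2$,
\[
\P\Big(|\IER_t-\alpha|+|q_t-q^0|\le C\big(\sqrt{(\log t)/t}+\bar D_t\big)\Big)\ge1-C\eta_t-\omega(t).
\]
\item[(ii)] Take $\ell_k=\log_2(k+2)$. Almost surely on $\{J(t)\to\infty\}$, for all large $t$,
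\[
|q_t-q^0|\le C\Big(\sqrt{\tfrac{\log\log J(t)}{J(t)}}+D_t^*\Big),\qquad|\IER_t-\alpha|\le C|q_t-q^0|+D_t .
\]
\end{itemize}
\end{corollary}

Part (i) is the counterpart of \eqref{old}. It needs only a linear lower bound on $J(t)$. For an informative selection, the one-sided tuning must be combined with the construction of \S\ref{sec:info}, because the threshold $1$ then selects nothing.

\begin{corollary}[In-expectation rate]\label{cor:mse}
Let $b(\cdot)\ge3/2$ be nondecreasing with $b(2n)\le2b(n)$. Take $\ell_k=1$, $b_k^\pm=b(2^k)\wedge(\frac32\,2^{k/2})$ and $\cC_t(\cdot,0)=\emptyset$. Then $|\FCP_t-\alpha|\le b(N_t)/N_t$ on every sequence, whenever $N_t\ge1$. Under Assumption~\ref{ass:slope},
\[
\E\big[(\IER_{\tau_n}-\alpha)^2;\tau_n<\infty\big]\le C\Big(\frac1n+\frac1{b(n)^2}+\E\big[(D^*_{\tau_n}+D_{\tau_n})^2;\tau_n<\infty\big]\Big).
\]
With the one-sided tuning and $\ell_k=1$, the same bound holds without the term $b(n)^{-2}$.
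\end{corollary}

Unlike the in-expectation result of \cite{HGHR}, this allows the selection to depend on the past, and the adaptation error enters additively.

\subsection{Optimality}

Consider the iid model with a fixed score $V(x,y)\in[0,1]$, a time-constant $X$-oriented selection of positive probability, and the coverage error. The selected scores $V_1,V_2,\dots$ are then iid with some law $F$. In this subsection, a procedure reports $\{y:V(X_t,y)\le q_t\}$, $\cY$ or $\emptyset$. Its choice is any function of the past scores and of an independent seed. (Covariates and unselected data are part of the seed when they carry no information on $F$. Our upper bounds ignore them.) Here $e_n$ denotes the actual error of the $n$-th selection.

A \emph{constraint} is a nonempty set $\cA\subset\{0,1\}^N$. A procedure obeys it if $(e_1,\dots,e_N)\in\cA$ on every sequence. Let $P_\alpha$ be the law of independent Bernoulli$(\alpha)$ variables, and put
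\[
\cI(\cA)=\log\frac1{P_\alpha(\cA)},\qquad\sigma^2=\alpha(1-\alpha),\qquad
\kl(p,v)=p\log\frac pv+(1-p)\log\frac{1-p}{1-v}.
\]
The minimax risks are
\[
R_N^{\kl}(\cA)=\inf\,\sup_F\sum_{n\le N}\E\,\kl(\IER_{\tau_n},\alpha),\qquad
R_N^{\rm sq}(\cA)=\inf\,\sup_F\sum_{n\le N}\E(\IER_{\tau_n}-\alpha)^2 .
\]
The infimum is over procedures obeying $\cA$. The supremum is over any class of atomless laws that contains all densities on $[0,1]$ with values in $[1/2,2]$.

\begin{theorem}[Cost of an arbitrary constraint]\label{th:formula}
There is $C=C(\alpha)$ such that, for all $N\ge3$ and all nonempty $\cA\subset\{0,1\}^N$,
\[
\Big|R_N^{\kl}(\cA)-\cI(\cA)-\tfrac12\log N\Big|\le C\log\big(2+\cI(\cA)+\log N\big).
\]
\end{theorem}

The cost of the constraint and the cost of not knowing $F$ therefore add up. Let $\lambda(u)$ be the smallest Dirichlet eigenvalue of $f\mapsto-\frac12(f''-xf')$ on $(-u,u)$. For example $\lambda(1)=1$, with eigenfunction $1-x^2$.

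\begin{theorem}[Exact constants]\label{th:const}
Let $b(\cdot)\ge1/2$ be nondecreasing, regularly varying and unbounded. Impose one of the following constraints for all $n\le N$. As $N\to\infty$, $R_N^{\rm sq}\sim2\sigma^2R_N^{\kl}$, and $R_N^{\rm sq}$ is equivalent to the last column.
\[
\begin{array}{lll}
\text{(a)}&\text{no constraint}&\sigma^2\log N\\[3pt]
\text{(b)}&\FCP_{\tau_n}\le\alpha&2\sigma^2\log N\\[3pt]
\text{(c)}&|\FCP_{\tau_n}-\alpha|\le b(n)/n,\quad b(n)\sim c\sqrt n\qquad&\big(1+2\lambda(c/\sigma)\big)\sigma^2\log N\\[3pt]
\text{(d)}&|\FCP_{\tau_n}-\alpha|\le b(n)/n,\quad b(n)=o(\sqrt n)\qquad&\dfrac{\pi^2\sigma^4}4\displaystyle\sum_{n\le N}\frac1{b(n)^2}
\end{array}
\]
In each case, one procedure that does not depend on $N$ attains both risks asymptotically.
\end{theorem}

Both theorems are proved in \S\ref{app:opt}. Since $\lambda(u)\to0$ as $u\to\infty$, monotonicity in the constraint shows that the risk is as in (a) when $b(n)/\sqrt n\to\infty$. Densities with values in $[1/2,2]$ satisfy Assumption~\ref{ass:slope} with uniform constants and $D_t=0$. Hence the order of the bounds in Corollary~\ref{cor:mse} cannot be improved, even by observing the scores.

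\section{Application to adaptive scores}\label{sec:adapt}

In nonparametric regression, the bound $\bar D_t$ of \cite{HGHR} is of order $t^{-1/(2+d)}$ in dimension $d$, and it then dominates Corollary~\ref{cor:main}. When all labels are revealed, it can be removed by the usual device of sample splitting.

Let the data be iid, with $\cF_{t-1}$-measurable scores $V_t$ and $X$-oriented rules $S_t(\cdot)$. For $2^i<t\le2^{i+1}$, $i\ge1$, use the score and the selection rule of time $2^{i-1}$. Apply them to the \emph{calibration sample} observed in $(2^{i-1},2^i]$. For $0<q<1$, let $\cC_t(x,q)$ contain those $y$ whose score is at most the empirical $q$-quantile of the selected calibration scores. If there are none, or if $t\le2$, take $\cC_t=\cY$.

\begin{proposition}\label{prop:adapt}
Assume that $V_t(X_t,Y_t)$ is atomless given $\cF_{t-1}$, and that almost surely $\liminf_t\P(S_t(X_t)=1\mid\cF_{t-1})>0$. Run \method\ with these rules, tuned as in Corollary~\ref{cor:main}(ii). Then $\FCP_t\le\alpha$ on every sequence, and almost surely
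\[
\IER_t-\alpha=O\big(\sqrt{(\log\log t)/t}\big).
\]
\end{proposition}

\begin{proof}
Take $\Pi^0(q)=1-q$, and let $m_i$ be the number of selected calibration points. By the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{Mas}, outside an event of probability $2/i^2$,
\[
\sup_{0<q<1}|\Pi_t(q)-\Pi^0(q)|\le1/m_i+\sqrt{(\log i)/m_i}\qquad(2^i<t\le2^{i+1}).
\]
The martingale strong law gives $m_i\asymp2^i$ and $J(t)\asymp t$ almost surely. By the Borel--Cantelli lemma, $D_t$ and hence $D_t^*$ are $O(\sqrt{(\log\log t)/t})$. Corollary~\ref{cor:main}(ii) concludes.
\end{proof}

No accuracy is required of the estimators. Their quality affects the size of the sets but not this rate.

\section{Application to selective classification and conformal testing}\label{sec:info}

\subsection{Setting and notation}

The data are iid, $\cY$ is finite, and $\hat\pi_t(y|x)$ is an $\cF_{t-1}$-measurable estimate of $\pi(y|x)=\P(Y=y\mid X=x)$. In classification, a selection reports one label, which for our procedure is the maximizer of $\hat\pi_t(\cdot|x)$. We then set $W(x)=\max_y\pi(y|x)$. In testing, $\cY=\{0,1\}$, a selection reports the label $1$, and $W(x)=\pi(1|x)$. In both cases $W_t$ is the plug-in estimate of $W$, and $\alpha^*=1-\operatorname{ess\,sup}W(X)$ is the critical level of \cite{HGHR}.

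\begin{assumption}\label{ass:info}
The variable $W(X)$ is atomless, and $\alpha^*<\alpha<1-\E W(X)$. The variable $W_t(X_t)$ is atomless given $\cF_{t-1}$. Almost surely,
\[
\Delta_t:=\E\big[\max_y|\hat\pi_t(y|X_t)-\pi(y|X_t)|\mid\cF_{t-1}\big]\longrightarrow0 .
\]
\end{assumption}

Atoms of $W_t$ can be removed by a vanishing jitter. Let $g(u)$ be the error rate of the oracle that selects the fraction $u$ of covariates with the largest $W$. The function $g$ is continuous and strictly increasing, from $g(0+)=\alpha^*$ to $g(1)=1-\E W(X)$. At level $\alpha$, the optimal rule \cite{SC,HGHR} selects the fraction $u^0=g^{-1}(\alpha)$. Its power, the probability of a correct selection, is $(1-\alpha)u^0$.

Let $b(\cdot)\ge0$ be nondecreasing, and let $\xi_j$ be iid Bernoulli$(p)$. Define the ruin probability
\[
\delta^*(p)=\P\Big(\exists n\ge0:\ \sum_{j\le n}(\xi_j-\alpha)+1-\alpha>b(n+1)\Big).
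\]

\subsection{The procedure}

For $2^i<t\le2^{i+1}$, use the estimator of time $2^{i-1}$ and the calibration sample of \S\ref{sec:adapt}, of size $m=2^{i-1}$. Selecting \emph{at depth $j$} means selecting when the estimated score of $X_t$ is at least the $j$-th largest calibration score. Let $\hat g_i(j)$ be the proportion of errors among the top $j$ calibration points. Only depths $m/i\le j\le m$ are allowed. The \emph{safe depth} $j^*$ minimizes $\hat g_i$. For $v\in[0,1]$, let $j(v)$ be the largest allowed depth with $\hat g_i(j)\le v$, or $j^*$ if there is none.

Write $Z^{\rm r}$ for the number of actual errors minus $\alpha$ times the number of actual selections. Fix $t_0\ge3$ and $K\ge1$.
\begin{enumerate}
\item \emph{Guard.} Never select before $t_0$, or when $Z^{\rm r}+1-\alpha>b(N_{t-1}+1)$.
\item \emph{Initial recovery.} Select at the safe depth until $Z^{\rm r}\le-K$.
\item \emph{Main phase.} Run \method, tuned as in Corollary~\ref{cor:main}(ii), selecting at depth $j(1-q_t)$ when $q_t<1$. When $q_t=1$, credit \method\ with one error-free selection and suspend it for a \emph{recovery}: select at the safe depth until $Z^{\rm r}$ has fallen by at least $1$.
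\end{enumerate}
A recovery stands in for the trivial set $\cY$, which cannot be reported here.

\subsection{Convergence rate and optimality}

\begin{theorem}\label{th:info}
Let Assumption~\ref{ass:info} hold.
\begin{itemize}
\item[(i)] Consider any procedure such that, on every sequence,
\begin{equation}\label{budget}
\FCP_t\le\alpha+b(N_t)/N_t\qquad\text{whenever }N_t\ge1 .
\end{equation}
It makes only finitely many selections with probability at least $\delta^*(\alpha^*)$.
\item[(ii)] The procedure above satisfies \eqref{budget}. Its probability of making only finitely many selections tends to $\delta^*(\alpha^*)$ as $t_0,K\to\infty$. Almost surely on $\{N_t\to\infty\}$,
\begin{equation}\label{inforate}
\IER_t-\alpha=O\big(\sqrt{(\log\log t)/t}\big),\qquad\P(S_t=1,\ \err_t=0\mid\cF_{t-1})\to(1-\alpha)u^0 .
\end{equation}
\item[(iii)] Suppose $b(t)\to\infty$, however slowly, and replace $b(N_{t-1}+1)$ by $b(t)$ in the guard. Then $\FCP_t\le\alpha+b(t)/N_t$ on every sequence, whenever $N_t\ge1$. For any $t_0$ and $K$, almost surely $N_t\sim u^0t$ and \eqref{inforate} holds.
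\end{itemize}
\end{theorem}

The proof is in \S\ref{app:info}. The corresponding IER bounds in \cite{HGHR} require a polynomial rate for $\Delta_t$, and they are never better than $t^{-1/4}$.

For a constant budget $b\ge1-\alpha$, the minimal failure probability is zero if $\alpha^*=0$. Otherwise, let $\vartheta>0$ solve $\alpha^*e^{\vartheta(1-\alpha)}+(1-\alpha^*)e^{-\vartheta\alpha}=1$. Optional stopping at the ruin time gives
\[
e^{-\vartheta b}\le\delta^*(\alpha^*)\le e^{-\vartheta(b-1+\alpha)}.
\]
Part (iii) shows that the failure disappears once the budget may grow with calendar time.

\section{Discussion}

A pathwise bound $\FCP\le\alpha$ is compatible with the optimal IER rate, and in the basic iid model it costs a factor of two in cumulative squared error. Under informative selection, the unavoidable failure probability is that of a random walk with the critical error rate exhausting its budget.

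Some questions remain. The exact constants are proved for a fixed, observed score and a time-constant selection. For binary feedback or adaptive scores, we obtain only rates. Theorem~\ref{th:info} is asymptotic and does not cover the informative regression rules of \cite{HGHR}. Finally, we have not optimized the constant in Theorem~\ref{th:rate}, nor studied the method numerically.

\appendix

\section{Proofs of the convergence rates}\label{app:rate}

The times $\tau_n$ are stopping times of the filtration $\mathcal H_t=\cF_{t-1}\vee\sigma(S_t)$, and $e_n$ is $\mathcal H_{\tau_{n+1}}$-measurable. Put $p_n=\E[e_n\mid\mathcal H_{\tau_n}]$ and $M_n=\sum_{j\le n}(e_j-p_j)$, with zero increments when $\tau_j=\infty$. Then $M$ is a martingale, and each increment lies in a predictable interval of length one.

Write $\theta_n=q_{\tau_n}$. We have $p_n=1$ if $\theta_n=0$, $p_n=0$ if $\theta_n=1$, and $p_n=\Pi_{\tau_n}(\theta_n)$ otherwise. With $a=\underline a\wedge\alpha\wedge(1-\alpha)$, it follows that
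\begin{equation}\label{drift}
\operatorname{sign}(\theta_n-q^0)\,(\alpha-p_n)\ge a|\theta_n-q^0|-D_{\tau_n}.
\end{equation}

\subsection{Bounding the noise}

Let $L_k=w_k^2/\ell_k=w_k/h_k$ and $\phi(u)=u^{2/5}+u$. Define
\[
\Lambda_{k,n}=\max_{0\le i<n}\frac{|M_n-M_i|}{w_k\,\phi((n-i)/L_k)} .
\]

\begin{lemma}\label{lem:noise}
For $\kappa\ge1$ and $n\le n'$,
\[
\P\Big(\max_{n\le l\le n'}\Lambda_{k,l}>\kappa\Big)\le C\big(1+(n'-n)/L_k\big)e^{-\ell_k\kappa^2/8}.
\]
\end{lemma}

\begin{proof}
Fix $j\in\mathbb Z$ and let $s=2^jL_k$. Consider the pairs $(i,l)$ with $n\le l\le n'$ and $s/2<l-i\le s$. Each is contained in one of at most $1+(n'-n)/s$ intervals of length $2s$. By the maximal Azuma--Hoeffding inequality, the oscillation of $M$ on such an interval exceeds $z$ with probability at most $2e^{-z^2/(4s)}$. For $z=\kappa w_k\phi(2^{j-1})$, this is at most $2\exp(-\ell_k\kappa^22^{|j-1|/5}/8)$, because $\phi(u)^2/u\ge u^{-1/5}\vee u$. Sum over $j$.
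\end{proof}

\subsection{One epoch}

Fix $k$ and drop it from the notation. Let $n_0=2^k-1$, $n_1=2^{k+1}-1$, $x_n=(Z_n+b^-)/w$ and $\epsilon=2^{-12}$.

\begin{lemma}\label{lem:epoch}
There is $K=K(a)$ with the following pathwise property. Suppose that $n_0\le n\le n_1$ and that $n$ selections occur. Let $d=\max_{n_0<j\le n}D_{\tau_j}$, let $\Lambda\ge1\vee\Lambda_{k,n}$, and let
\[
y\ge|c-q^0|/h+K(\Lambda^{10}+d/h).
\]
\begin{itemize}
\item[(i)] If $n=n_1$, then $|\Theta(Z_n)-q^0|\le\epsilon hy$.
\item[(ii)] If $|\psi(x_{n_0})|\le y$, then $|\Theta(Z_n)-q^0|\le3hy$.
\end{itemize}
\end{lemma}

\begin{proof}
We bound $\Theta(Z_n)-q^0$ from above; the other side is symmetric. We may assume $q^0+\epsilon hy<1$, since otherwise both bounds are trivial.

Let $\rho(x)=x\wedge(1-x)$. Then $|\psi|\le\rho^{-2}\le|\psi|+4$ and $\psi'\le4\rho^{-3}$. For $y\ge4$, this gives $\psi'\le32y^{3/2}$ on $\{|\psi|\le3y\}$. Consequently,
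\begin{equation}\label{lip}
|\psi(x)|\le2y\ \text{ and }\ x'\le x+\epsilon y^{-1/2}/64\quad\Longrightarrow\quad\psi(x')\le\psi(x)+\epsilon y/2 .
\end{equation}

Define $\bar x$ by $c+h\psi(\bar x)=q^0+\epsilon hy/2$, so that $|\psi(\bar x)|\le2y$. If $x_n<\bar x$, we are done. Otherwise, let $i\ge n_0$ be the smallest index such that $x_i,\dots,x_n\ge\bar x$. Put $\varrho=a\epsilon y/4$ and take $K\ge16/(a\epsilon)$. Then $\varrho\ge4\Lambda$, and \eqref{drift} gives $p_j-\alpha\le-\varrho h$ for $i<j\le n$. With $u=(n-i)/L$, and since $hL=w$,
\[
x_n\le x_i+\Lambda(u^{2/5}+u)-\varrho u\le x_i+\zeta-\varrho u/2,\qquad\zeta:=\Lambda(4\Lambda/\varrho)^{2/3}.
\]
The last step uses $\Lambda u^{2/5}-\varrho u/4\le\zeta$. Because $\Lambda^{10}\le y/K$ and $y\ge K$,
\[
\zeta\le\Big(\frac{16}{a\epsilon}\Big)^{2/3}K^{-1/6}y^{-1/2},\qquad
\frac1w\le h<\frac1{\epsilon y}\le\epsilon^{-1}K^{-1/2}y^{-1/2}.
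\]
Choose $K$ large enough that $\zeta+1/w\le\epsilon y^{-1/2}/64$.

If $i>n_0$, then $x_i\le\bar x+1/w$, and \eqref{lip} gives $\Theta(Z_n)\le q^0+\epsilon hy$. This proves both claims in that case.

Suppose now that $i=n_0$. In (i), $u=2^k/L\ge1/9$ by \eqref{param}. Hence $x_n\le1+\zeta-\varrho/18<0$ for $K$ large, which is impossible. In (ii), \eqref{lip} at $x_{n_0}$ gives $\psi(x_n)\le2y$. Therefore $\Theta(Z_n)-q^0\le|c-q^0|+2hy\le3hy$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}

Consider the event on which
\[
\Lambda_{i,2^{i+1}-1}\le2^{k-i}\kappa\quad(i<k),\qquad\Lambda_{k,l-1}\le\kappa\quad(n\le l\le n').
\]
We have $4^{k-i}\ell_i\ge2^{k-i}\ell_k$. By Lemma~\ref{lem:noise}, the complement of this event has probability at most $C(1+(n'-n)/L_k)e^{-\ell_k\kappa^2/8}$. Taking $\kappa^2=C'x$, with $C'$ large, gives the probability in the statement.

On this event, fix $t$ with $n\le J(t)\le n'$. Put $E=\kappa^{10}h_k+D_t^*$ and $m_i=|c_i-q^0|$. For $i\le k$ we have $h_i\le2^{k-i}h_k$. Also, $D_{\tau_j}\le2^{k+1-i}D_t^*$ for every $j<J(t)$ in epoch $i$. Lemma~\ref{lem:epoch}(i) thus gives
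\[
m_{i+1}\le2^{-12}m_i+2K\,2^{11(k-i)}E\qquad(i<k).
\]
Since $m_0\le1\le3h_0\le3\cdot2^kE$, induction yields $m_i\le2^{13}K\,2^{11(k-i)}E$. In particular, $m_k+m_{k-1}\le CE$.

If $k=0$ or $c_k\in\{0,1\}$, then $E$ is bounded below by a constant, and the result is trivial. Otherwise, let $x$ and $x'$ be the normalized positions of $Z_{2^k-1}$ in the corridors of epochs $k$ and $k-1$. As $c_k$ was not truncated,
\[
h_{k-1}|\psi(x')|=|c_k-c_{k-1}|\le m_k+m_{k-1}.
\]
The corridors are nested and $w_k\le2w_{k-1}$, so $\rho(x)\ge\rho(x')/2$. Hence
\[
h_k|\psi(x)|\le4h_k\big(|\psi(x')|+4\big)\le8(m_k+m_{k-1})+16h_k\le CE .
\]
Lemma~\ref{lem:epoch}(ii), applied at index $J(t)-1$ with $y$ a large multiple of $E/h_k$, gives $|q_t-q^0|\le CE$.

Finally, $|\IER_t-\alpha|\le D_t+C|q_t-q^0|$. This follows from Assumption~\ref{ass:slope} if $0<q_t<1$, and it is trivial otherwise.\qed

\subsection{Proofs of the corollaries}

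The FCP bounds follow from Proposition~\ref{prop:fcp}, and each tuning satisfies \eqref{param}. With the one-sided tuning, Theorem~\ref{th:rate} with $x=1$ covers all of epoch $k$, outside an event of probability $2e^{-\ell_k}$. These probabilities are summable for $\ell_k=\log_2(k+2)$, which proves Corollary~\ref{cor:main}(ii).

For $\ell_k=k+1$, their sum over the epochs meeting $[rt,t]$ is $O(1/t)$. On $\{J(t)\ge rt\}$, we have $D_t^*\le\max_{s<t}sD_s/(rt)$. The terms with $s\le\sqrt t$ are at most $1/(r\sqrt t)$. The other terms are at most $C_1\bar D_t/r$, and $D_t\le C_1\bar D_t$, outside an event of probability
\[
\sum_{\sqrt t<s\le t}\eta_s/s^2\le t\eta_t\sum_{s>\sqrt t}s^{-3}\le C\eta_t .
\]
This proves Corollary~\ref{cor:main}(i). For Corollary~\ref{cor:mse}, take $n'=n$ and integrate the tail bound over $x$.\qed

\section{Proofs of the optimality results}\label{app:opt}

Here $p_n=\IER_{\tau_n}$ and $U=[\alpha/2,(1+\alpha)/2]$. We use four standard facts.
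\begin{itemize}
\item[(F1)] $2(p-v)^2\le\kl(p,v)\le(p-v)^2/(v(1-v))$.
\item[(F2)] For $v\in U$ and $p\in[0,1]$, $\big|\kl(p,v)-\frac{(p-v)^2}{2v(1-v)}\big|\le C|p-v|^3$.
\item[(F3)] A Beta variable whose parameters sum to $m$ is sub-Gaussian with variance proxy $1/(4m)$ \cite{MA}. Its third absolute central moment is therefore at most $Cm^{-3/2}$.
\item[(F4)] If a random set of positive integers has $\nu$ elements, the expected sum of their reciprocals is at most $1+\log(1+\E\nu)$.
\end{itemize}

Let $Q$ be a law on $\{0,1\}^N$, and put $v_n=Q(e_n=1\mid e_1,\dots,e_{n-1})$. Suppose that a binary sequence $e$ has conditional probabilities $r_n$ in some filtration, and that $Q(e)>0$ almost surely. Then
\begin{equation}\label{chain}
\sum_{n\le N}\E\,\kl(r_n,\alpha)=\E\log\frac{Q(e)}{P_\alpha(e)}+\sum_{n\le N}\E\,\kl(r_n,v_n).
\end{equation}
Indeed, $\kl(r_n,\alpha)-\kl(r_n,v_n)$ is the conditional mean of the $n$-th increment of the log-likelihood ratio. If $v_n\in\{0,1\}$, then $r_n=v_n$ almost surely, so this case causes no difficulty.

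\subsection{Upper bound}

The \emph{rank rule} driven by $Q$ (compare \cite{Liu}) sets $k_n=\lfloor nv_n\rfloor$ if $v_n\le1/2$, and $k_n=\lceil nv_n\rceil$ otherwise. Its threshold is the $k_n$-th largest of $V_1,\dots,V_{n-1}$. It reports $\cY$ if $k_n=0$ and $\emptyset$ if $k_n=n$. By induction, its errors satisfy $Q(e)>0$ on every sequence. Put $\hat v_n=k_n/n$ and $\Sigma=\sum_{n\le N}\E(\hat v_n-\alpha)^2$.

\begin{lemma}\label{lem:rank}
Suppose $Q\le e^{\cJ}P_\alpha$, and let $\rho=\log(2+\cJ+\log N)$. For every atomless $F$,
\begin{align}
\textstyle\sum_{n\le N}\E\,\kl(\hat v_n,\alpha)&\le\cJ+C\rho,\label{u1}\\
\textstyle\sum_{n\le N}\E\,\kl(p_n,\alpha)&\le\cJ+\tfrac12\log N+C\rho,\label{u2}\\
\textstyle\sum_{n\le N}\E(p_n-\alpha)^2&\le\Sigma+C\sqrt\Sigma+\sigma^2(1+\log N).\label{u3}
\end{align}
\end{lemma}

\begin{proof}
The past errors are functions of the ranks of $V_1,\dots,V_{n-1}$, and these ranks are independent of the order statistics. Given the past errors, $p_n$ is therefore Beta$(k_n,n-k_n)$, possibly degenerate. Its mean is $\hat v_n$ and its variance is $\hat v_n(1-\hat v_n)/(n+1)$. Since $\hat v_n(1-\hat v_n)\le\sigma^2+|\hat v_n-\alpha|$, the Cauchy--Schwarz inequality gives \eqref{u3}.

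The direction of the rounding ensures that
\[
\hat v_n(1-\hat v_n)\le v_n(1-v_n),\qquad(\hat v_n-v_n)^2\le\min\{n^{-2},\,2v_n(1-v_n)/n\}.
\]
By (F1), $\kl(\hat v_n,v_n)\le2/n$, and the conditional mean of $\kl(p_n,v_n)$ is at most $3/n$. When $v_n\in U$, (F1)--(F3) improve these bounds to $C/n^2$ and $1/(2n)+Cn^{-3/2}$, respectively.

Let $\nu$ be the number of $n\le N$ with $v_n\notin U$. For such $n$, apart from a bounded number of initial indices, $\kl(\hat v_n,\alpha)$ is bounded away from zero. Applying \eqref{chain} with $r_n=\hat v_n$ and the bound $2/n$ gives $\E\nu\le C(1+\cJ+\log N)$. By (F4), the indices with $v_n\notin U$ then contribute at most $C\rho$ to the last sum in \eqref{chain}, both for $r_n=\hat v_n$ and for $r_n=p_n$. This proves \eqref{u1} and \eqref{u2}.
\end{proof}

Taking $Q=P_\alpha(\cdot\mid\cA)$ and $\cJ=\cI(\cA)$ in \eqref{u2} proves the upper bound in Theorem~\ref{th:formula}.

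\subsection{Lower bound}\label{app:lower}

Let $K=\lceil\log N\rceil$, and split $[0,1]$ into $K$ equal bins. Let $F$ be uniform within each bin, with bin masses $(\beta_1,\dots,\beta_K)$ drawn from the Dirichlet$(K^2,\dots,K^2)$ law. Represent the masses as normalized Gamma variables. A Chernoff bound shows that the density takes values in $[1/2,2]$, outside an event of probability $2Ke^{-cK^2}\le C/N$. Both cumulative losses are at most $CN$. Hence each maximal risk is at least the corresponding Bayes risk minus $C$.

Fix a procedure obeying $\cA$. Given the observations before the $n$-th selection, $\beta$ is Dirichlet with total parameter $K^3+n-1$. Let $\bar\beta$ be its posterior mean. We have $p_n=\sum_j\chi_j\beta_j$, where the weights $\chi_j\in[0,1]$ are known and at most one of them is fractional. The posterior mean $\bar p_n$ of $p_n$ is the conditional probability of $e_n=1$ under the mixture. The posterior variance is
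\begin{equation}\label{var}
\frac{\sum_j\chi_j^2\bar\beta_j-\bar p_n^2}{K^3+n}\ \ge\ \frac{\bar p_n(1-\bar p_n)-\max_j\bar\beta_j}{K^3+n}.
\end{equation}
Moreover, $\E\max_j\bar\beta_j\le\E\max_j\beta_j\le C/K$. Since $p_n$ is a convex combination of two Beta variables, (F3) applies to it.

The Bayes risk for the loss $\kl$ decomposes as
\[
R=\sum_{n\le N}\E\,\kl(\bar p_n,\alpha)+\sum_{n\le N}\E\,\kl(p_n,\bar p_n).
\]
The first sum is at least $\cI(\cA)$, by \eqref{chain} with $Q=P_\alpha(\cdot\mid\cA)$. The expected number of $n$ with $\bar p_n\notin U$ is at most $CR$. For the other indices, (F2), (F3) and \eqref{var} bound the posterior mean of $\kl(p_n,\bar p_n)$ from below by
\[
\frac{1-C\max_j\bar\beta_j}{2(K^3+n)}-Cn^{-3/2}.
\]
Summing and using (F4), we obtain
\[
R\ge\cI(\cA)+\tfrac12\log N-C\log K-\log(1+CR).
\]
Either $R\ge\cI(\cA)+\frac12\log N$, or the last term is at most $C\log(2+\cI(\cA)+\log N)$. This completes the proof of Theorem~\ref{th:formula}.\qed

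For the squared loss, put $\bar\Sigma=\sum_{n\le N}\E(\bar p_n-\alpha)^2$. By \eqref{var} and the Cauchy--Schwarz inequality, the Bayes risk is at least
\begin{equation}\label{sqlow}
\bar\Sigma-C\sqrt{\bar\Sigma}+\sigma^2\log N-C\log K .
\end{equation}

\subsection{Proof of Theorem~\ref{th:const}}\label{app:const}

Case (a) follows from Theorem~\ref{th:formula}, \eqref{sqlow} and \eqref{u3} with $Q=P_\alpha$. In cases (b), (c), (d), the constraint is $Z_n\le0$ or $|Z_n|\le b(n)$. Set, respectively,
\[
\mu=\tfrac12,\ \ \lambda(c/\sigma),\ \ \tfrac{\pi^2}8,\qquad\qquad
\Gamma_N=\mu\log N,\ \ \mu\log N,\ \ \mu\sigma^2\sum_{n\le N}b(n)^{-2}.
\]
In all three cases $\Gamma_N\gtrsim\log N$.

\paragraph{Blocks.}
A block of duration $T\ge1$ starting at $n$ ends at $n'=\lceil e^Tn\rceil$ in (b) and (c), and at $n'=n+\lceil Tb(n)^2/\sigma^2\rceil$ in (d). In (d), $n'/n\to1$, so $b(n')/b(n)\to1$. In every case, $\Gamma_{n'}-\Gamma_n\to\mu T$ as $n\to\infty$.

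Call $Z_n$ \emph{central} if $Z_n\le-\sigma\sqrt n$ in (b), and if $|Z_n|\le b(n)/2$ in (c) and (d). There is a constant $C$, independent of $T$, such that for each $T$ and all large $n$ the following hold under $P_\alpha$.
\begin{itemize}
\item[(B1)] From any central point, the walk obeys the constraint on the block and ends at a central point with probability at least $C^{-1}e^{-\mu T}$.
\item[(B2)] In (c) and (d), from any point, the walk obeys the constraint relaxed by $\sqrt{b(n)}$ on the block with probability at most $Ce^{-\mu T}$.
\end{itemize}
To see this, fix $T$ and apply Donsker's theorem, which holds uniformly over compact sets of rescaled starting points. In (d), the limit is a Brownian motion in $(-1,1)$ during time $T$. In (c), after dividing by $\sigma\sqrt n$ and passing to logarithmic time, it is the Ornstein--Uhlenbeck process with generator $\frac12(f''-xf')$ in $(-c/\sigma,c/\sigma)$. In both cases the principal Dirichlet eigenvalue is $\mu$, and the eigenfunction expansion gives (B1) and (B2). In (b), monotonicity reduces the problem to the highest central point. The limit is a Brownian motion on $[1,e^T]$ started at $-1$, and (B1) follows from the reflection principle.

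\paragraph{A horizon-free law.}
Define a law $Q$ on infinite sequences as follows. Begin with a fixed feasible path of sufficient length that ends at a central point. In (b), make no errors; in (c) and (d), keep $|Z_n|\le1/2$. Then, on successive blocks, use $P_\alpha$ conditioned on the event in (B1).

Let the durations $T_j$ tend to infinity so slowly that (B1) applies to every block, the increment of $\Gamma$ over block $j$ is equivalent to $\mu T_j$, and $T_j=o(\sum_{i<j}T_i)$. Block $j$ multiplies $Q/P_\alpha$ by at most $Ce^{\mu T_j}$. Hence $Q$ is supported on feasible paths, and its restriction to the first $N$ coordinates satisfies
\begin{equation}\label{Qbound}
Q\le e^{(1+o(1))\Gamma_N}P_\alpha .
\end{equation}

\paragraph{A lower bound for general losses.}
Let $\cL$ be continuous on $[0,1]$ and positive away from $\alpha$, with $\cL(p)\sim\kl(p,\alpha)$ as $p\to\alpha$. We claim that, uniformly over all adapted sequences $e$ that obey the constraint and have conditional probabilities $r_n$,
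\begin{equation}\label{stable}
\sum_{n\le N}\E\,\cL(r_n)\ge(1-o(1))\,\Gamma_N .
\end{equation}

Fix $\varepsilon>0$. Choose $\eta,c_\cL>0$ such that $\cL\ge(1-\varepsilon)\kl(\cdot,\alpha)$ on $[\alpha-\eta,\alpha+\eta]$ and $\cL\ge c_\cL$ elsewhere. Consider a stretch of consecutive indices and condition on its past. Let $\Xi$ be the expected sum of $\cL(r_n)$ over the stretch. Whenever $|r_n-\alpha|>\eta$, replace $e_n$ by a fresh Bernoulli$(\alpha)$ variable.

By the chain rule and convexity, the modified sequence has relative entropy at most $\Xi/(1-\varepsilon)$ with respect to $P_\alpha$. By Markov's inequality, more than $y$ replacements occur with probability at most $\Xi/(c_\cL y)$. Otherwise, the modified walk obeys the constraint relaxed by $y$. Suppose that this last event has $P_\alpha$-probability at most $e^{-s}$, with $s\ge0$. The inequality $\mathrm{KL}(P'\|P)\ge P'(A)\log(1/P(A))-\log2$ then gives
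\begin{equation}\label{stretch}
\Xi\,\Big(1+\frac{s}{c_\cL y}\Big)\ge(1-\varepsilon)s-\log2 .
\end{equation}

In (b), use the single stretch $\{1,\dots,N\}$ and $y=\log^2N$. The gambler's ruin estimate $P_\alpha(\max_{n\le N}Z_n\le y)\le C(1+y)/\sqrt N$ \cite[\S5.1]{LL} allows $s\sim\frac12\log N$.

In (c) and (d), use blocks of a fixed large duration $T$, with $y=\sqrt{b(n)}\to\infty$. By (B2), we may take $s=\mu T-\log C$. There are $(1+o(1))\Gamma_N/(\mu T)$ blocks before $N$. Sum \eqref{stretch} over these blocks, then let $N\to\infty$ and $T\to\infty$.

In all cases, letting $\varepsilon\to0$ proves \eqref{stable}.

\paragraph{Conclusion.}
Apply \eqref{stable} with $\cL=\kl(\cdot,\alpha)$ to the law $P_\alpha(\cdot\mid\cA)$, whose cost is $\cI(\cA)$ by \eqref{chain}. Together with \eqref{Qbound}, this gives $\cI(\cA)\sim\Gamma_N$. By Theorem~\ref{th:formula}, $R_N^{\kl}\sim\Gamma_N+\frac12\log N$. By \eqref{u2}, the rank rule driven by $Q$ attains this value.

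Next apply \eqref{stable} with $\cL(p)=(p-\alpha)^2/(2\sigma^2)$ and $r_n=\bar p_n$. With \eqref{sqlow}, this gives
\[
R_N^{\rm sq}\ge(1-o(1))\big(2\sigma^2\Gamma_N+\sigma^2\log N\big).
\]
For the converse, apply \eqref{stable} to the rank rule, with $r_n=\hat v_n$ and
\[
\cL(p)=(1+\sigma^2)\kl(p,\alpha)-(p-\alpha)^2/2 .
\]
This loss is positive away from $\alpha$ by (F1), and it is equivalent to $\kl(p,\alpha)$ at $\alpha$. Using \eqref{u1},
\[
(1-o(1))\Gamma_N\le(1+\sigma^2)(1+o(1))\Gamma_N-\Sigma/2 .
\]
Thus $\Sigma\le(2\sigma^2+o(1))\Gamma_N$, and \eqref{u3} matches the lower bound. In (d), $\log N=o(\Gamma_N)$, which gives the stated form.\qed

\section{Proof of Theorem~\ref{th:info}}\label{app:info}

We use the standard fact that a binary sequence whose conditional probabilities are at least $p$ (respectively, at most $p$) can be coupled above (respectively, below) an iid Bernoulli$(p)$ sequence.

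\paragraph{Lower bound.}
A procedure satisfying \eqref{budget} cannot select when $Z^{\rm r}+1-\alpha>b(N_{t-1}+1)$, because the reported label could be wrong. Once this inequality holds, it therefore holds forever. Given $\cF_{t-1}$ and $X_t$, any selection is an error with probability at least $1-W(X_t)\ge\alpha^*$. Extend the error sequence by ones if it is finite, and couple it above a Bernoulli$(\alpha^*)$ sequence. Ruin of the latter forces the procedure to stop. This proves (i).

\paragraph{Calibration.}
Let $g_i(u)$ be the true error rate of selecting the top fraction $u$ according to the estimator of time $2^{i-1}$. The estimated score is within $\max_y|\hat\pi-\pi|$ of $W$, and also of the probability that the reported label is correct. A top set maximizes the integral of its own score among sets of the same mass. Hence
\[
u\,|g_i(u)-g(u)|\le2\Delta_{2^{i-1}},\qquad g_i(u)\ge\alpha^* .
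\]
Let $u_{i,j}$ be the true selection probability at depth $j$, and let $\varepsilon_i=\sqrt{(\log i)/m}$. Apply the DKW inequality to the scores, and to the variables equal to the score on errors and to $-1$ otherwise. By the Borel--Cantelli lemma, almost surely for all large $i$ and all $j$,
\begin{equation}\label{dkw}
|u_{i,j}-j/m|\le\varepsilon_i,\qquad|g_i(u_{i,j})-\hat g_i(j)|\le2\varepsilon_im/j .
\end{equation}
Since $i\varepsilon_i\to0$, the following statements hold almost surely.
\begin{itemize}
\item[(C1)] Eventually, every allowed depth selects with probability at least $1/(2i)$.
\item[(C2)] We have $\hat g_i(j)-g(j/m)\to0$ uniformly over $j\ge um$, for each $u>0$. Comparing $j^*$ with $\lceil um\rceil$ and letting $u\to0$ shows that both $\hat g_i(j^*)$ and the true error rate at the safe depth tend to $\alpha^*$.
\item[(C3)] Let $\Pi^0(q)$ be the projection of $1-q$ onto $[\alpha^*,g(1)]$. It satisfies Assumption~\ref{ass:slope} with $q^0=1-\alpha$. The true error rate at depth $j(1-q)$ tends to $\Pi^0(q)$, uniformly in $q$. Uniformly for $q$ in a small fixed neighbourhood of $q^0$, the difference is $O(\varepsilon_i)$ and $j(1-q)/m\to g^{-1}(1-q)$.
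\end{itemize}
For (C3), note that $\hat g_i(j+1)\le\hat g_i(j)+1/j$. Hence $\hat g_i(j(v))$ is within $1/j(v)$ of the projection of $v$ onto $[\hat g_i(j^*),\hat g_i(m)]$. The claims then follow from \eqref{dkw}, (C2) and the strict monotonicity of $g$.

\paragraph{Probability of stopping.}
The guard enforces the FCP bounds in (ii) and (iii). By (C1) and the conditional Borel--Cantelli lemma, almost surely the selections stop only if the guard is active forever. This is impossible in (iii).

For (ii), let $Z\le0$ be the counter of \method. At the start of the main phase, $Z-Z^{\rm r}\ge K$. Ordinary selections do not decrease this difference, and each completed recovery increases it by at least $1-\alpha$. The guard requires $Z^{\rm r}>-1$, so it can act only during a recovery. The $r$-th recovery of the main phase starts from $Z^{\rm r}\le-K-(r-1)(1-\alpha)$.

Fix $p\in(\alpha^*,\alpha)$, and choose $\vartheta>0$ with $pe^{\vartheta(1-\alpha)}+(1-p)e^{-\vartheta\alpha}\le1$. Let $\Omega$ be the event that the error rate at the safe depth is at most $p$ for all $t\ge t_0$. By (C2), $\P(\Omega)\to1$ as $t_0\to\infty$. Stop the process at the first, predictable, time when this condition fails. For the initial recovery, use the coupling below a Bernoulli$(p)$ sequence. During each later recovery, $e^{\vartheta Z^{\rm r}}$ is a supermartingale, and we use its maximal inequality. This gives
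\[
\P\big(\sup_tN_t<\infty\big)\le\P(\Omega^c)+\delta^*(p)+\sum_{r\ge1}e^{-\vartheta(K-1+(r-1)(1-\alpha))}.
\]
Let $t_0,K\to\infty$, and then $p\downarrow\alpha^*$. The function $\delta^*$ is continuous at $\alpha^*$. Indeed, the probability of ruin within $n$ steps is a polynomial in $p$, and the probability of a later ruin is exponentially small in $n$, uniformly for $p\le(\alpha^*+\alpha)/2$. With (i), this proves the stated limit.

\paragraph{Rate and power.}
Work on $\{N_t\to\infty\}$. By (C2) and the martingale strong law, every recovery ends.

View \method\ as a procedure in its own right. It reports $\cY$ at the start of each main-phase recovery, and it selects nothing while suspended. This fits \S\ref{sec:prelim}, and its number of selections tends to infinity. By (C3), $D_{\tau_j}\to0$, so $D_t^*\to0$. Corollary~\ref{cor:main}(ii) gives $q_t\to1-\alpha$.

From some time on, there are therefore no recoveries, and the two procedures coincide. By (C3) and \eqref{dkw}, the selection probability tends to $u^0$. Hence both $N_t$ and the clock of \method\ are equivalent to $u^0t$. By (C3) again, $D_t$ and then $D_t^*$ are $O(\sqrt{(\log\log t)/t})$. A second application of Corollary~\ref{cor:main}(ii) gives the rate in \eqref{inforate}. The power is the selection probability times $1-\IER_t$, so it tends to $(1-\alpha)u^0$.\qed

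\begin{thebibliography}{99}
\bibitem{ABB} A. N. Angelopoulos, R. F. Barber and S. Bates. Online conformal prediction with decaying step sizes. \emph{ICML}, 2024.
\bibitem{ACT} A. N. Angelopoulos, E. J. Cand\`es and R. J. Tibshirani. Conformal PID control for time series prediction. \emph{NeurIPS}, 2023.
\bibitem{Bre} L. Breiman. First exit times from a square root boundary. \emph{Proc. Fifth Berkeley Symp.}, 1967.
\bibitem{GC} I. Gibbs and E. J. Cand\`es. Adaptive conformal inference under distribution shift. \emph{NeurIPS}, 2021.
\bibitem{GBM} Y. Gui, R. F. Barber and C. Ma. The cost of enforcing long-run coverage: a phase transition in online conformal prediction. arXiv:2611.21542, 2026.
\bibitem{HGHR} P. Humbert, U. Gazin, R. Heller and E. Roquain. Online selective conformal inference: adaptive scores, convergence rates and optimality. arXiv:2508.10336, 2025.
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
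\bibitem{LRC} J. Liang, Z. Ren and Y. Chen. Tradeoff between long-term and training-conditional coverage in online conformal prediction. arXiv:2612.42565, 2026.
\bibitem{Liu} M. Liu. The price of hard coverage constraints in online conformal prediction. arXiv:2611.22646, 2026.
\bibitem{MA} O. Marchal and J. Arbel. On the sub-Gaussianity of the Beta and Dirichlet distributions. \emph{Electron. Commun. Probab.} 22, 2017.
\bibitem{Mas} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1990.
\bibitem{Mog} A. A. Mogul'skii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19, 1974.
\bibitem{SC} W. Sun and T. T. Cai. Oracle and adaptive compound decision rules for false discovery rate control. \emph{J. Amer. Statist. Assoc.} 102, 2007.
\end{thebibliography}

\end{document}
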